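# A short proof of Arai's theorem on weak theories of positive inductive definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arai determined the proof-theoretic ordinals of a family of fragments of $\mathrm{ID}_1$ on both sides of the limit of predicativity. We give a short proof of his theorem without collapsing functions or operator-controlled derivations. We assign to each sequent the set of ordinals at which it fails, and measure this set by a derivative of Cantor–Bendixson type. The same argument removes the restriction to accessibility operators from Arai's upper bounds.

## 1. Introduction

### 1.1 The theorem

Let $\mathsf{EA}$ be elementary arithmetic, in a language $\mathcal L$ with symbols for the elementary functions. An *operator* is an $X$-positive formula $\mathfrak A(X,x)$ over $\mathcal L$. Add a predicate $R_{\mathfrak A}$ for each operator. For classes of formulas $\Theta$ and $\Xi$, the theory $(\Theta,\Xi)\text{-ID}$ consists of $\mathsf{EA}$, numerical induction for $\Theta$, and the axioms

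$$
\forall x\,(\mathfrak A(R_{\mathfrak A},x)\to R_{\mathfrak A}(x)),
$$
$$
\forall x\,(\mathfrak A(\sigma,x)\to\sigma(x))\to\forall x\,(R_{\mathfrak A}(x)\to\sigma(x))\qquad(\sigma\in\Xi).
$$

We call these *closure* and *fixed-point induction*, and write $\Xi\text{-ID}$ for $(\Xi,\Xi)\text{-ID}$. Number parameters are allowed throughout and usually suppressed. The following classes are read up to logical equivalence.

- $\mathrm P$ and $\mathrm N$ consist of the formulas in which all $R_{\mathfrak A}$ occur only positively, respectively only negatively. The classes $\mathrm P\land\mathrm N$ and $\mathrm N\lor\mathrm P$ consist of the conjunctions and the disjunctions of one formula of each kind.
- $\Pi^0_0(\mathrm P)=\Sigma^0_0(\mathrm P)$ is the closure of $\mathrm P$ under Boolean connectives and bounded quantifiers. $\Pi^0_{k+1}(\mathrm P)$ is the closure of $\Pi^0_k(\mathrm P)\cup\Sigma^0_k(\mathrm P)$ under $\land$, $\lor$, bounded quantifiers and $\forall$. The class $\Sigma^0_{k+1}(\mathrm P)$ is its dual, and $\Pi^0_\infty(\mathrm P)=\bigcup_k\Pi^0_k(\mathrm P)$.
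- An *accessibility operator* has the form $\forall y\,(\theta(x,y)\to X(t(x,y)))$, where $\theta$ is a bounded $\mathcal L$-formula and $t$ is a term. Substituting predicates $R_{\mathfrak A}$ for $X$ gives the class $Acc$. The suffix $(\mathsf{Acc})$ restricts a theory to accessibility operators.

A formula is *progressive* for a relation $\lhd$ if it holds at a point whenever it holds at all predecessors of that point. The *accessible part* $W_\lhd$ is the predicate belonging to the operator $\forall y\,(y\lhd x\to X(y))$. The ordinal $|T|$ is the supremum of the order types of the elementary transitive relations $\lhd$ with $T\vdash\forall x\,W_\lhd(x)$.

Let $\omega_0=1$ and $\omega_{k+1}=\omega^{\omega_k}$. Write $\varphi$ for the finitary Veblen function and $0^n$ for a string of $n$ zeros. Put

$$
\Lambda_k=\varphi(\omega_{k+1},0),\qquad \Lambda_*=\sup_n\varphi(1,0^n).
$$

Thus $\Lambda_*$ is the small Veblen ordinal. In $\vartheta$-notation these ordinals are $\vartheta(\Omega\cdot\omega_{k+1})$ and $\vartheta(\Omega^\omega)$; see [4, 10].

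**Theorem A** (Arai [2, Theorem 1.8]).

1. The theories $(Acc,\mathrm N\lor\mathrm P)\text{-ID}(\mathsf{Acc})$, $(Acc,\Pi^0_0(\mathrm P))\text{-ID}(\mathsf{Acc})$ and $\Pi^0_1(\mathrm P)\text{-ID}(\mathsf{Acc})$ have ordinal $\Lambda_*$.
2. The theories $Acc\text{-ID}(\mathsf{Acc})$, $\mathrm P\text{-ID}$, $(\Pi^0_0(\mathrm P),\mathrm P\cup\mathrm N)\text{-ID}$ and $(\Pi^0_0(\mathrm P),\mathrm P\land\mathrm N)\text{-ID}(\mathsf{Acc})$ have ordinal $\Lambda_0=\varphi(\omega,0)$.
3. For $k>0$, the theories $(\Pi^0_k(\mathrm P),Acc)\text{-ID}(\mathsf{Acc})$, $(\Pi^0_k(\mathrm P),\mathrm P\cup\mathrm N)\text{-ID}$ and $(\Pi^0_k(\mathrm P),\mathrm P\land\mathrm N)\text{-ID}(\mathsf{Acc})$ have ordinal $\Lambda_k$.

For $k=\infty$, the theories in (3), and also $(\Pi^0_\infty(\mathrm P),\mathrm P)\text{-ID}$, have ordinal $\varphi(\varepsilon_0,0)$.

### 1.2 Previous work

Jäger and Strahm [7] obtained $\varphi(\omega,0)$ for the theory of fixed points with positive numerical induction. Probst [8] and, independently, Afshari and Rathjen [1] treated $\mathrm P\text{-ID}$ and $(\Pi^0_\infty(\mathrm P),\mathrm P)\text{-ID}$ by interpreting them in systems of $\Sigma^1_1$ dependent choice. Related theories with the small Veblen ordinal were analysed by Rathjen and Weiermann [10] and by Ranzi and Strahm [9].

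The only proof of the whole of Theorem A known to me is Arai's. It embeds three sequent calculi into a ramified, operator-controlled infinitary calculus, and then proves bounding and collapsing lemmas. The hardest step is the collapse of a cut on a Boolean combination of positive formulas. This requires an appendix on resolution refutations decorated with stage indices.

### 1.3 What is new

We prove all the upper bounds by one argument. Define the stages of an operator by

$$
I^\alpha_{\mathfrak A}=\bigcup_{\beta<\alpha}\{x:\mathfrak A(I^\beta_{\mathfrak A},x)\}.
$$

Let $A^\alpha$ be the formula $A$ with each $R_{\mathfrak A}$ read as $I^\alpha_{\mathfrak A}$. Put

$$
T_k=(\Pi^0_k(\mathrm P),\mathrm P\land\mathrm N)\text{-ID},\qquad T_*=\Pi^0_1(\mathrm P)\text{-ID}.
$$

**Theorem B.** Let $i\in\mathbb N\cup\{*\}$. If $\mathrm{Th}(\mathbb N)+T_i$ proves a positive sentence $A$, then $A^\alpha$ is true for some $\alpha<\Lambda_i$. In particular $|T_i|\le\Lambda_i$.

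This strengthens [2, Theorem 2.4], which allows only accessibility operators in the cases $\mathrm P\land\mathrm N$ and $\Pi^0_1(\mathrm P)$.

The plan is to interpret $R_{\mathfrak A}$ as the union of the stages in an initial segment $J$ of a nonstandard ordinal, as in pseudo-hierarchy arguments (cf. [8]). If the complement of $J$ has no least element, every positive formula becomes an atom $J(f(\vec x))$. It remains to show that such a $J$ is consistent with enough induction.

The new idea is to test derivations against the genuine initial segments $[0,\delta)$. Each axiom instance fails only on a sparse set of ordinals $\delta$, whereas a contradiction fails everywhere. Lemma 1, whose proof takes two lines, controls the failure set under cuts and under both kinds of induction. It takes the place of the collapsing lemma and the resolution argument.

The lower bounds use familiar methods. We prove them in §5, from a single lemma, in the following form.

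**Theorem C.** The theories $Acc\text{-ID}(\mathsf{Acc})$, $(\Pi^0_k(\mathrm P),Acc)\text{-ID}(\mathsf{Acc})$ and $(Acc,\mathrm N\lor\mathrm P)\text{-ID}(\mathsf{Acc})$ have ordinals at least $\Lambda_0$, $\Lambda_k$ and $\Lambda_*$, respectively.

Each theory in Theorem A(1)–(3) lies between the corresponding theories of Theorems C and B. The case $k=\infty$ follows because proofs are finite and $\sup_k\Lambda_k=\varphi(\varepsilon_0,0)$. So Theorems B and C imply Theorem A.

We work in ordinary set theory and use only standard background: the completeness theorem, ordinary cut reduction in $\omega$-logic, the prenex rules of arithmetic, and the basic laws of the Veblen functions and their notations. We use no lemma of [2] and no ordinal analysis of another theory.

## 2. Derivatives of sets of ordinals

Give the set $\Omega$ of countable ordinals the order topology. A *derivative* is a monotone operation $E$ on subsets of $\Omega$ such that

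$$
EX\subseteq X,\qquad E(X\cap U)=EX\cap U\quad\text{for open }U.
$$

Define $E^0X=X$ and $E^{\alpha+1}X=E(E^\alpha X)$, taking intersections at limits. Define the diagonal by

$$
E^\Delta X=\{\delta\ge\omega:\delta\in E^\delta X\}.
$$

Both $E^\alpha$ and $E^\Delta$ are again derivatives, and $E^\Delta X\subseteq E^mX$ for all finite $m$.

**Lemma 1.** Let $E$ be a derivative, $X\subseteq\Omega$, and $(U_\alpha)$ a finite or transfinite sequence of open sets. Suppose that

$$
E\Big((X\cap U_\alpha)\setminus\bigcup_{\beta<\alpha}U_\beta\Big)=\emptyset\quad\text{for every }\alpha.
$$

Then $E^{\alpha+1}X\cap U_\alpha=\emptyset$ for every $\alpha$.

*Proof.* By induction, $E^\alpha X$ misses every $U_\beta$ with $\beta<\alpha$. Hence $E^{\alpha+1}X\cap U_\alpha=E(E^\alpha X\cap U_\alpha)=\emptyset$, by the hypothesis and monotonicity. ∎

Our basic derivative is

$$
DX=\{\delta\in X:\ \delta\ge\omega,\text{ and }X\cap(\gamma,\delta)\text{ has order type }\delta\text{ for all }\gamma<\delta\}.
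$$

It is a derivative because the condition is monotone in $X$ and need only be checked for sufficiently large $\gamma<\delta$. Put $D_0=D$ and $D_{n+1}=D_n^\Delta$.

Recall the definition of the Veblen function [11]. For a finite sequence $s$ of countable ordinals, $\varphi(s,\cdot)$ enumerates a closed unbounded set $C(s)$. If $s$ consists of zeros, $C(s)$ is the set of powers of $\omega$. The remaining sets are given by

$$
C(s,\alpha,0^n)=\{\delta:\varphi(s,\beta,\delta,0^n)=\delta\text{ for all }\beta<\alpha\}\qquad(\alpha>0),
$$

and consist of infinite powers of $\omega$.

**Lemma 2.** $\varphi(\alpha,0)\in D^\alpha\Omega$ and $\varphi(1,0^{n+1})\in D_n\Omega$.

*Proof.* Both claims follow from

$$
C(s,\alpha,0^n)\subseteq D_n^\alpha\, C(s,0,0^n),
$$

which we prove for all $s$ by induction on $n$, with a side induction on $\alpha$. The zero and limit cases are immediate. For the successor case it suffices to show that $\delta=\varphi(s,\alpha,\delta,0^n)$ implies $\delta\in D_nC(s,\alpha,0^n)$.

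If $n=0$, then $\delta\in C(s,\alpha)$ and $C(s,\alpha)\cap\delta$ has order type $\delta$. So do all its tails, since $\delta$ is an infinite power of $\omega$.

If $n>0$, the main induction hypothesis gives

$$
\delta\in C(s,\alpha,\delta,0^{n-1})\subseteq D_{n-1}^\delta\, C(s,\alpha,0^n),
$$

as required. ∎

## 3. A consistent theory of an initial segment

Fix $i\in\mathbb N\cup\{*\}$ and let $\Lambda=\Lambda_i$. Code the ordinals $\le\Lambda$ bijectively by natural numbers. In formulas, Greek letters are number variables viewed as such codes, and $\prec$ is the order of the coded ordinals.

Let $\mathcal N$ be $\mathbb N$ equipped with **all** finitary functions and relations. Add a unary predicate $J$ to its language. A formula is $\Delta_0$ if all its quantifiers are bounded in the usual order $<$ of $\mathbb N$. The $\Pi_1$ and $\Sigma_1$ formulas have a possibly empty block of universal, respectively existential, quantifiers before a $\Delta_0$ formula. For $k\ge1$, the $\Pi_{k+1}$ formulas are $\forall xA$ with $A\in\Sigma_k$, and dually. Put $\Phi_k=\bigcup_{1\le j\le k}(\Sigma_j\cup\Pi_j)$.

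For $\delta\le\Lambda$, let $\mathcal N_\delta$ expand $\mathcal N$ by $J=[0,\delta)$. A *sequent* is a finite set $\Gamma$ of sentences. Its *failure set* is

$$
F(\Gamma)=\{\delta\le\Lambda:\text{every member of }\Gamma\text{ is false in }\mathcal N_\delta\}.
$$

The sets $F(\emptyset)=[0,\Lambda]$ and $F(J(\alpha))=[0,\alpha]$ are clopen. Hence $F(A)$ is clopen for $A\in\Delta_0$, and **open for $A\in\Pi_1$**.

Call $\Gamma$ *$E$-valid* if $E\,F(\Gamma)=\emptyset$. Define the following theories.

- $S_0$ consists of the universal closures of the $\Sigma_1$ formulas all of whose numerical instances are $D$-valid.
- $S_k$, for $k\ge1$, is $S_0$ with numerical induction for $\Pi_k$ formulas.
- $S_*$ is $S_1$ with the following scheme for $A\in\Pi_1$:

$$
\mathrm{TI}(A):\qquad\forall\alpha\,(\forall\beta\prec\alpha\,A(\beta)\to A(\alpha))\to\forall\alpha\,(J(\alpha)\to A(\alpha)).
$$

**Proposition 3.** $S_i$ is consistent.

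*Proof.* We first put a supposed refutation into a standard form, and then estimate its failure sets.

**Step 1: the calculus.** Use Tait's one-sided calculus for $\omega$-logic, with weakening built in and closed terms identified with their values. View $\land$ and $\forall$ as conjunctions, and $\lor$ and $\exists$ as disjunctions. The logical rules and cut are

$$
\frac{\Gamma,A_j\quad(\text{all }j)}{\Gamma,\bigwedge_jA_j}\qquad
\frac{\Gamma,A_j\quad(\text{some }j)}{\Gamma,\bigvee_jA_j}\qquad
\frac{\Gamma,A\qquad\Gamma,\neg A}{\Gamma}.
$$

The axioms are the sequents that contain a $D$-valid set of $\Sigma_1$ sentences. They include the logical and equality axioms. For the formulas $A$ for which $S_i$ has the corresponding scheme, add the rules

$$
\frac{\Gamma,\neg A(n),A(n+1)\quad(\text{all }n)}{\Gamma,\neg A(0),A(m)}\ (\mathrm{Ind})
\qquad
\frac{\Gamma,\neg A^\prec(\alpha),A(\alpha)\quad(\text{all }\alpha)}{\Gamma,\neg J(\gamma),A(\gamma)}\ (\mathrm{TI}).
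$$

Here $A^\prec(\alpha)$ is the $\Pi_1$ prenex form of $\forall\beta\prec\alpha\,A(\beta)$.

Each axiom of $S_i$ has a derivation of finite height. For an induction axiom, apply the corresponding rule with $\Gamma$ the negated hypothesis of the axiom.

Suppose that $S_i$ is inconsistent. Substituting numerals for the free variables in a finite refutation gives a derivation of the empty sequent. It has finite height, and its cut formulas have bounded complexity.

**Step 2: ordinary cut reduction.** Suppose that all formulas used for (Ind) in a derivation lie in $\Phi_r$, where $r\ge1$. Give the sentences in $\Phi_r$ degree $0$. Give any other sentence degree one more than the maximum degree of its components. The usual argument [12] lowers the maximal cut degree from $d+1$ to $d$ while raising the height bound from $h$ to $2^h$.

That argument applies because sentences of positive degree occur only as side formulas in axioms, (Ind) and (TI). Explicitly, let $A=\bigwedge_jA_j$ have degree $d+1$. Suppose $\Gamma,A$ and $\Gamma,\neg A$ have derivations of heights $a$ and $b$ with cuts of degree $\le d$. Invert the first to obtain each $\Gamma,A_j$. In the second, replace each inference of $\neg A$ from $\neg A_j$ by a cut on $A_j$. This derives $\Gamma$ with height $\le a+b$, and induction on $h$ gives the bound $2^h$.

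For $i=0$ or $i=*$, take $r=1$. We obtain a refutation of finite height with all cuts in $\Phi_1$.

For $i=k\ge1$, first take $r=k$, obtaining a refutation of finite height with all cuts in $\Phi_k$. Replace each (Ind) by finitely many cuts on instances of its formula, or by a logical derivation if $m=0$. The height is now below $\omega^2$, and (Ind) no longer occurs. Next apply $k-1$ reductions with $r=1$. We have $2^{\omega^2}=\omega_2$ and $2^{\omega_j}=\omega_{j+1}$ for $j\ge2$, so the resulting height $h$ satisfies $2^h<\omega_{k+1}$.

The class $\Phi_1$ is closed under negation and under passing to components. So in every case we have a refutation consisting entirely of $\Phi_1$ sentences, and:

- if $i=k\in\mathbb N$, it uses neither (Ind) nor (TI), and its height $h$ satisfies $2^h<\omega_{k+1}$;
- if $i=*$, its height $h$ is finite, and (Ind) and (TI) are used only for $\Pi_1$ formulas.

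**Step 3: failure sets.** Let $E$ be a derivative. Consider an inference in this refutation whose premises are all $E$-valid. Weakening only shrinks failure sets, so we may ignore it.

*Disjunction.* The failure set of the conclusion is contained in that of the premise. So the conclusion is $E$-valid.

*Conjunction.* The components $A_j$ are $\Pi_1$, so the sets $U_j=F(A_j)$ are open. They cover the failure set $X$ of the conclusion, and $EX\cap U_j=E(X\cap U_j)=\emptyset$ for each $j$. So the conclusion is $E$-valid.

*Cut.* We may assume $A\in\Pi_1$. Apply Lemma 1 with $X=F(\Gamma)$, $U_0=F(A)$ and $U_1=\Omega$. The conclusion is $E^2$-valid.

*(Ind).* Apply Lemma 1 with $X=F(\Gamma,\neg A(0))$ and $U_n=F(A(n))$. The conclusion is $E^{m+1}$-valid, and hence $E^\Delta$-valid.

*(TI).* Put $X=F(\Gamma)$ and $U_\alpha=F(A(\alpha))$. The failure set of the $\alpha$-th premise is exactly $(X\cap U_\alpha)\setminus\bigcup_{\beta<\alpha}U_\beta$. That of the conclusion is

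$$
Y=X\cap U_\gamma\cap(\gamma,\Lambda].
$$

Lemma 1 gives $E^{\gamma+1}Y=\emptyset$. Every $\delta\in Y$ is at least $\gamma+1$, so $\delta\notin E^\delta Y$. Thus the conclusion is $E^\Delta$-valid.

The axioms are $D$-valid. By induction on height, the empty sequent is therefore $D^{2^h}$-valid if $i\in\mathbb N$, and $D_h$-valid if $i=*$. But its failure set is the open set $[0,\Lambda]$, and Lemma 2 gives, in the respective cases,

$$
\varphi(2^h,0)\in D^{2^h}[0,\Lambda],\qquad \varphi(1,0^{h+1})\in D_h[0,\Lambda].
$$

This is a contradiction. ∎

## 4. Proof of Theorem B

By Proposition 3 and the completeness theorem, $S_i$ has a model $(M,J)$. We expand it to a model of $T_i$.

Every $\Sigma_1$ formula whose instances never fail gives an axiom of $S_0$. This has three consequences.

- $M$ is elementarily equivalent to $\mathcal N$, since the language contains Skolem functions for $\mathcal N$. In particular $M\models\mathrm{Th}(\mathbb N)$.
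- $(M,J)$ satisfies numerical induction for $\Delta_0$ formulas.
- $J$ is a $\prec$-initial segment, and $\Lambda\notin J$.

Moreover, **$J$ is progressive**. Indeed, $\forall\beta\prec\alpha\,J(\beta)\to J(\alpha)$ has a $\Sigma_1$ prenex form, and its instance at $\alpha$ fails only at $\delta=\alpha$.

The axioms of $S_0$ also provide some transfinite induction.

**Lemma 4.** $(M,J)$ satisfies $\mathrm{TI}(A)$ for every formula $A(\alpha)\equiv J(f(\alpha))\land\neg J(g(\alpha))$, where $f$ and $g$ are functions of $\mathcal N$, possibly with further arguments as parameters.

*Proof.* In $\mathcal N$ define

$$
f^*(\beta)=\sup_{\gamma\prec\beta}f(\gamma),\qquad g^*(\beta)=\min_{\gamma\prec\beta}g(\gamma),
$$

with $f^*(0)=0$ and $g^*(0)=\Lambda$. Let $A^*(\beta)$ be $J(f^*(\beta))\land\neg J(g^*(\beta))$. Since $J$ is an initial segment, $A^*(\beta)$ implies $\forall\gamma\prec\beta\,A(\gamma)$ in $M$. So it suffices to show that $(M,J)$ satisfies

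$$
\forall\beta\,(A^*(\beta)\to A(\beta))\land J(\alpha)\to A(\alpha).
$$

This formula has a $\Sigma_1$ prenex form. We check that its instances are $D$-valid.

Fix standard values of $\alpha$ and the parameters, and let $X$ be the failure set. Take $\delta\in X$. Then $\alpha<\delta$, and there is a least $\beta\le\alpha$ such that $A(\beta)$ is false in $\mathcal N_\delta$. For $\gamma<\beta$ we have $f(\gamma)<\delta\le g(\gamma)$, so $f^*(\beta)\le\delta\le g^*(\beta)$. But $A^*(\beta)$ is also false in $\mathcal N_\delta$. Therefore $\delta=f^*(\beta)$.

Thus $X$ lies in the image of $[0,\alpha]$ under the nondecreasing function $f^*$, and has order type at most $\alpha+1$. For $\delta\in X$, the set $X\cap\delta$ then has order type at most $\alpha<\delta$. Hence $DX=\emptyset$. ∎

The relation $x\in I^\alpha_{\mathfrak A}$, for $\alpha\le\Lambda$, belongs to $\mathcal N$. It therefore has an interpretation in $M$, satisfying the same recursion. Interpret

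$$
R_{\mathfrak A}=\bigcup_{\alpha\in J}I^\alpha_{\mathfrak A}.
$$

Let $A(\vec x)$ be a positive formula, now allowed to contain any symbols of $\mathcal N$. Let $|A|(\vec x)$ be the least $\alpha<\Lambda$ such that $A^\alpha(\vec x)$ holds, or $\Lambda$ if there is none. This is a function of $\mathcal N$.

**Lemma 5.** In $M$, every positive formula $A(\vec x)$ is equivalent to $J(|A|(\vec x))$.

*Proof.* Let $\alpha=|A|(\vec x)$. If $\alpha\in J$, then $\alpha\ne\Lambda$, so $A^\alpha(\vec x)$ holds. Since $I^\alpha_{\mathfrak A}\subseteq R_{\mathfrak A}$ for every operator, positivity gives $A(\vec x)$.

If $\alpha\notin J$, progressiveness gives some $\beta\prec\alpha$ outside $J$. Then $A^\beta(\vec x)$ fails, and $R_{\mathfrak A}\subseteq I^\beta_{\mathfrak A}$ for every operator. So $A(\vec x)$ fails. ∎

We now check the axioms of $T_i$.

*Closure.* If $\mathfrak A(R_{\mathfrak A},x)$ holds, Lemma 5 gives $\alpha\in J$ with $\mathfrak A(I^\alpha_{\mathfrak A},x)$. By progressiveness $\alpha+1\in J$. So $x\in I^{\alpha+1}_{\mathfrak A}\subseteq R_{\mathfrak A}$.

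*Numerical induction.* By Lemma 5, each $\Pi^0_0(\mathrm P)$ formula is equivalent to a $\Delta_0$ formula. This settles $i=0$. For $k\ge1$, $\Pi_k$ induction implies $\Sigma_k$ collection. Hence $\Sigma_k$ and $\Pi_k$ are closed, up to equivalence, under bounded quantifiers as well as under $\land$, $\lor$ and their own unbounded quantifier. (See [6, §I.2]; the proofs are unaffected by extra symbols.) So in a model of $S_k$, each $\Pi^0_k(\mathrm P)$ formula is equivalent to a $\Pi_k$ formula and satisfies induction. The case $k=1$ also covers $i=*$.

*Fixed-point induction.* Suppose $\forall x\,(\mathfrak A(\sigma,x)\to\sigma(x))$, and put

$$
B(\alpha)\equiv\forall x\,(x\in I^\alpha_{\mathfrak A}\to\sigma(x)).
$$

The recursion for the stages and the positivity of $\mathfrak A$ make $B$ progressive. We must show that $B$ holds on $J$, so it suffices to have $\mathrm{TI}(B)$.

If $i=*$, then $\sigma$, and hence $B$, is equivalent to a $\Pi_1$ formula. So $S_*$ provides $\mathrm{TI}(B)$.

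If $i\in\mathbb N$, write $\sigma$ as $G\land\neg H$ with $G$ and $H$ positive. Then $B(\alpha)$ is equivalent to

$$
\forall x\,(x\in I^\alpha_{\mathfrak A}\to G(x))\ \land\ \neg\exists x\,(x\in I^\alpha_{\mathfrak A}\land H(x)).
$$

Both quantified formulas are positive, because the stage relation is a symbol of $\mathcal N$. By Lemma 5, $B$ is equivalent to a formula of the kind covered by Lemma 4.

So $M$ expands to a model of $\mathrm{Th}(\mathbb N)+T_i$. If this theory proves a positive sentence $A$, then $|A|\in J$ by Lemma 5. Thus $|A|\ne\Lambda$ holds in $M$, and hence in $\mathcal N$. This says that $A^\alpha$ is true for some $\alpha<\Lambda$.

Finally, for $A\equiv\forall x\,W_\lhd(x)$, the truth of $A^\alpha$ means that every point has $\lhd$-rank below $\alpha$. Hence $|T_i|\le\Lambda$. ∎

## 5. Proof of Theorem C

Fix $n\ge2$. Take the usual elementary system of normal-form notations for the ordinals below $\varphi(1,0^n)$, built from $0$, $+$ and the $n$-ary $\varphi$ (cf. [9, 11]). Let $\lhd$ be its linear order, and $<_{\rm lex}$ the induced lexicographic order on tuples of equal length.

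The letters $a,b,c$ range over notations. Formulas in these variables are taken to be true of all other numbers, which does not affect their classes. We use the basic laws of the notations, available in $\mathsf{EA}$, in particular the following.

- **(N1)** Each $c\ne0$ has the form $a+b$ or $\varphi(\vec b)$, with arguments that are $\lhd c$ and have smaller codes than $c$.
- **(N2)** If $c\lhd a+b$, then $c\lhd a$, or $c=a+b'$ for some $b'\lhd b$.
- **(N3)** If $\varphi(\vec b)\lhd\varphi(\vec a)$, then $\vec b<_{\rm lex}\vec a$, or $\varphi(\vec b)\unlhd a_j$ for some $j$.
- **(N4)** If $c\lhd b+\omega^a$, then $c\unlhd b$, or $c\lhd b+\omega^{a'}\cdot m$ for some $a'\lhd a$ and some number $m$.

Write $W=W_\lhd$. We begin in $Acc\text{-ID}(\mathsf{Acc})$, which is contained in all three theories.

The $Acc$ formula $\forall b\lhd a\,W(b)$ is progressive, so $W$ is downward closed. For $a\in W$, the $Acc$ formula $W(a+b)$ is progressive in $b$, by (N2). So $W$ is closed under addition.

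If one of our theories proves $W(a)$ for an infinite notation $a$, its ordinal is at least $a$. To see this, restrict $\lhd$ to the notations below $a$. The accessible part of the restriction contains all points outside its field. It is also $\lhd$-progressive, so it contains $W$. Hence it contains everything.

Put

$$
K(\vec a)\equiv W(a_1)\land\dots\land W(a_n)\to W(\varphi(\vec a)).
$$

The next lemma follows the usual argument for lexicographic path orders (cf. [3]).

**Lemma 6.** $Acc\text{-ID}(\mathsf{Acc})$ proves that $K$ is progressive for $<_{\rm lex}$.

*Proof.* Assume that all $a_j$ are in $W$ and that $K(\vec b)$ holds for all $\vec b<_{\rm lex}\vec a$. We prove the $Acc$ formula

$$
\forall c\,(c<m\land c\lhd\varphi(\vec a)\to W(c))
$$

by numerical induction on $m$. Consider $c\lhd\varphi(\vec a)$ with code $m$. Certainly $0\in W$. If $c\ne0$, its arguments in (N1) lie in $W$ by the induction hypothesis. If $c$ is a sum, we are done. If $c=\varphi(\vec b)$, then by (N3) either $K(\vec b)$ applies or $c\unlhd a_j$ for some $j$. In both cases $c\in W$.

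All predecessors of $\varphi(\vec a)$ are therefore in $W$, and so is $\varphi(\vec a)$. ∎

### The bounds $\Lambda_k$

Take $n=2$ and put

$$
A_1(a)\equiv W(a)\land\forall b\,(W(b)\to W(\varphi(a,b))).
$$

This $\Pi^0_1(\mathrm P)$ formula is provably progressive in $Acc\text{-ID}(\mathsf{Acc})$. Indeed, suppose it holds below $a$. Then $a\in W$. By Lemma 6, the $Acc$ formula $\forall y\,(y=b\lor y=\varphi(a,b)\to W(y))$ is progressive in $b$. So it holds on $W$, which gives $A_1(a)$.

Now use Gentzen's jump [5]:

$$
A_{j+1}(a)\equiv\forall b\,\big(\forall c\lhd b\,A_j(c)\to\forall c\lhd b+\omega^a\,A_j(c)\big).
$$

We have $A_j\in\Pi^0_j(\mathrm P)$. If $A_j$ is progressive, then $\Pi^0_j(\mathrm P)$ induction shows that $A_{j+1}$ is progressive too. To check this, suppose that $A_{j+1}$ holds below $a$ and $A_j$ holds below $b$. Then $A_j(b)$ holds. For each $a'\lhd a$, induction on $m$ shows that $A_j$ holds below $b+\omega^{a'}\cdot m$. Now apply (N4).

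Thus $A_1,\dots,A_{k+1}$ are provably progressive in $(\Pi^0_k(\mathrm P),Acc)\text{-ID}(\mathsf{Acc})$, and for $k=0$ already in $Acc\text{-ID}(\mathsf{Acc})$. So $A_{k+1}(m)$ is provable for each fixed finite ordinal $m$.

Taking $b=0$ and using progressiveness gives $A_{j+1}(a)\to A_j(\omega^a)$. We obtain $A_1(a)$, and hence $W(\varphi(a,0))$, whenever $a$ results from a fixed finite ordinal by $k$ exponentiations to base $\omega$. These $a$ are cofinal in $\omega_{k+1}$, so the values $\varphi(a,0)$ are cofinal in $\Lambda_k$.

### The bound $\Lambda_*$

Let $n\ge2$ be arbitrary and work in $(Acc,\mathrm N\lor\mathrm P)\text{-ID}(\mathsf{Acc})$. We first show:

> $(\dagger)$ If $\sigma\in\mathrm N\lor\mathrm P$ and $\forall z\,\sigma(a,z)$ is progressive in $a$, then it holds on $W$.

We use a variant of Arai's product ordering. With a surjective pairing function, put $\langle b,w\rangle\lhd'\langle a,z\rangle$ if $b\lhd a$. Let $W'$ be the accessible part of $\lhd'$. The $Acc$ formula $\forall z\,W'(\langle a,z\rangle)$ is $\lhd$-progressive, so it holds on $W$. Under the hypothesis of $(\dagger)$, $\sigma$ is $\lhd'$-progressive, so it holds on $W'$. This proves $(\dagger)$. By pairing, $z$ may stand for several variables.

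For $0\le j\le n$ let

$$
K_j(a_1,\dots,a_j)\equiv\forall a_{j+1}\dots\forall a_n\,K(a_1,\dots,a_n).
$$

We show, by external downward induction on $j$, that $K_j$ is progressive for $<_{\rm lex}$ on $j$-tuples. For $j=n$ this is Lemma 6.

Suppose the claim holds for $j+1$, and that $K_j(\vec b)$ holds for all $\vec b<_{\rm lex}\vec a$. Then $K_{j+1}(\vec a,c)$ is $\lhd$-progressive in $c$. Since $K\in\mathrm N\lor\mathrm P$, it holds for $c\in W$ by $(\dagger)$. It holds trivially for $c\notin W$. Hence $K_j(\vec a)$.

For $j=0$ the claim says that $W$ is closed under the $n$-ary $\varphi$. Since $W$ also contains $0$ and is closed under addition, each fixed notation is provably in $W$. The ordinal of the theory is therefore at least $\varphi(1,0^n)$ for every $n$, and so at least $\Lambda_*$.

This proves Theorem C, and with it Theorem A. ∎
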